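\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\vk}{\mathbf{k}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vnil}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\starsum}[1]{\sideset{}{{}^*}\sum_{#1}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Quaternary quadratic forms in residue classes]{A short proof of Lindqvist's asymptotic formulae for quaternary quadratic forms}
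\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindqvist used the $\delta$-method to count the zeros of a non-singular quaternary quadratic form in a fixed residue class. She found that the leading constant can contain a bias term besides the product of local densities. We give a short proof of her theorems, for square and non-square determinant at once and with error $O(P^{1+\eps})$, that uses no version of the circle method. We solve the equation for one variable and apply Poisson summation to two of the others. The expected term and the bias then both come from the zero frequency, as residues of a product of two Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-singular integral quadratic form $F(\vx)=\vx^TM\vx$ in four variables, a modulus $m\in\N$ and a vector $\vk\in\Z^4$. By a \emph{weight} we mean a smooth function $w:\R^4\to\R$ whose support is compact and avoids the origin. Our subject is the growth of
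\[
N_{F,w}(P;m,\vk)=\sum_{\substack{\vx\in\Z^4,\ F(\vx)=0\\ \vx\equiv\vk\md m}}w(\vx/P)
\]
for large $P$. The local densities of this problem are
\begin{align*}
\sigma_\infty(F,w)&=\lim_{\eta\to0^+}\frac1{2\eta}\int_{|F(\vx)|\le\eta}w(\vx)\,d\vx,\\
\sigma_p(m,\vk)&=\lim_{\nu\to\infty}p^{-3\nu}\,\#\{\vx\md{p^\nu}:F(m\vx+\vk)\equiv0\md{p^\nu}\}.
\end{align*}
Let $\chi_\Delta$ be the primitive Dirichlet character attached to $\big(\frac{\det M}{\cdot}\big)$, and let $\Delta$ be its conductor. Thus $\chi_\Delta=1$ when $\det M$ is a square. The modified singular series is
\[
\sigma^*(F,m,\vk)=\prod_p\big(1-\chi_\Delta(p)p^{-1}\big)\sigma_p(m,\vk).
\]

For $m=1$, Heath-Brown \cite[Theorems 6 and 7]{HB} proved an asymptotic formula whose leading constant is built from these densities alone. Lindqvist \cite{Lin} discovered that this can fail for larger $m$. One of her examples is the equation $x_1^2+x_2^2=x_3x_4$. By the two squares theorem it has no primitive solution with $x_3>0$ and $x_3\equiv3\md4$, although the local densities see no obstacle. Her general results, with sharper error terms, are as follows. In each of them $w$ is any weight, $P\ge1$ and $\eps>0$.

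\begin{thm}\label{thm:square}
Suppose that $\det M$ is a square. There is a number $\sigma_1(F,w,m,\vk)$, independent of $P$, for which
\[
\begin{split}
N_{F,w}(P;m,\vk)={}&\sigma_\infty(F,w)\sigma^*(F,m,\vk)m^{-4}P^2\log P\\
&+\sigma_1(F,w,m,\vk)P^2+O_{F,w,m,\eps}(P^{1+\eps}).
\end{split}
\]
\end{thm}

\begin{thm}\label{thm:nonsquare}
Suppose that $\det M$ is not a square. There is a number $\tau(F,w,m,\vk)$, independent of $P$, for which
\[
\begin{split}
N_{F,w}(P;m,\vk)={}&\big(\sigma_\infty(F,w)L(1,\chi_\Delta)\sigma^*(F,m,\vk)+\tau(F,w,m,\vk)\big)m^{-4}P^2\\
&+O_{F,w,m,\eps}(P^{1+\eps}).
\end{split}
\]
Moreover:
\begin{itemize}
\item $\tau(F,w,m,\vk)=0$ if $\Delta\nmid m$, and in particular if $\Delta$ has a prime factor not dividing $m$;
\item $\tau(F,w,m,d\vk)=\chi_\Delta(d)\tau(F,w,m,\vk)$ for all $d$ coprime to $m$.
\end{itemize}
\end{thm}

The bias therefore cancels on averaging over the multiples of $\vk$.

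\begin{cor}\label{cor}
Suppose that $\det M$ is not a square. Replacing $\vk$ by $d\vk$, where $(d,m)=1$ and $\chi_\Delta(d)=1$, changes $N_{F,w}(P;m,\vk)$ by $O_{F,w,m,\eps}(P^{1+\eps})$. Up to an error of the same size, the mean of $N_{F,w}(P;m,d\vk)$ over $d\in(\Z/m\Z)^\times$ is $\sigma_\infty(F,w)L(1,\chi_\Delta)\sigma^*(F,m,\vk)m^{-4}P^2$.
\end{cor}

These statements contain \cite[Theorems 1.2 and 1.3, Corollary 1.4]{Lin}, where the errors are $O(P^{3/2+\eps})$ in the square case and $O(P^{5/3+\eps})$ otherwise. The exponent $1+\eps$ is due to Getz \cite{Getz}. Our contribution is the proof.

Lindqvist starts from the $\delta$-symbol identity of Duke, Friedlander and Iwaniec \cite{DFI}, and relies on Heath-Brown's analysis of the resulting oscillatory integrals and four-dimensional exponential sums. Getz, working over any number field, uses an adelic $\delta$-symbol, uniform stationary phase estimates and the functional equation of Hecke $L$-functions. Huang, Schindler and Shute \cite{HSS} evaluated the bias and explained it by a Brauer--Manin obstruction, again with the $\delta$-method.

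We need no device for detecting the equation $F=0$. If there is anything to count, a rational substitution turns the equation into $Q(\vy)=qr$ with $Q$ a binary form, and a partition of unity makes $q$ of order $P$. For fixed $q$ we are left with the congruence $Q(\vy)\equiv0\md q$, whose modulus is comparable to the range of $\vy$. After Poisson summation in $\vy$, the only integral is the Fourier transform of one fixed test function, so no stationary phase is required. One Gauss sum computation covers all frequencies, and no cancellation is needed at the bad primes.

The results we quote are Poisson summation, Mellin inversion, the evaluation of quadratic Gauss sums, the continuation of Dirichlet $L$-functions to $\re s>0$, and the Hasse--Minkowski theorem. The last of these, which the $\delta$-method does not need, serves only to show that the stated main term vanishes when $F$ has no non-trivial rational zero.

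The individual steps have precedents. Trading a variable for a congruence and expanding in a Fourier series is classical in divisor problems; see Hooley \cite{Hoo}, or Guria \cite{Gur} for a smooth version. Our computation is essentially that of the Fourier coefficients of an Eisenstein series. Kelmer and Yu \cite{KY} carried this out for certain diagonal forms of signature $(n+1,1)$ and applied it to rational points on spheres. It is also akin to the use of Poisson summation on vector groups by Chambert-Loir and Tschinkel \cite{CLT}. Finally, the scheme of decomposing into characters, computing the good Euler factors exactly and shifting a contour is the one Getz follows after inserting the $\delta$-symbol. Lemma \ref{lem:factor} is the binary counterpart of his unramified computation.

\subsection*{Notation}
We put $e_q(t)=e^{2\pi it/q}$ and use $|\cdot|$ for the maximum norm. A star restricts a sum to reduced residues. Divisors are positive, and every positive integer divides $0$ and $\vnil$. We write $v\mid\ell^\infty$ if $v$ divides a power of $\ell$. The ring $\Z_\ell=\prod_{p\mid\ell}\Z_p$ has Haar measure of mass $1$, and functions of period $\ell$ on $\Z^4$ are also viewed as functions on $\Z_\ell^4$. A periodic function $f$ is given the value $0$ at non-integral points, and we set
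\[
N_{F,w}(P;f)=\sum_{F(\vx)=0}f(\vx)w(\vx/P).
\]
We may assume that $0<\eps<1$. Implied constants may depend on $\eps$, the form, the weight and the periodic function with its modulus.

\subsection*{Outline}
Section \ref{sec:poisson} expresses the counting function of a model form as a contour integral. The exponential sums that occur in it are evaluated in Section \ref{sec:sum}. In Section \ref{sec:proof} we move the contour and pass from the model form to a general one. Section \ref{sec:ex} makes the bias explicit in a family of examples.

\section{Poisson summation in two variables}\label{sec:poisson}

Let $D$ be a squarefree integer. Our model form is
\[
G(\vy,q,r)=Q(\vy)-qr,\qquad Q(\vy)=y_1^2-Dy_2^2.
\]
Let $\ell$ be a positive multiple of $4D$. Write $\chi_0$ for the principal character modulo $\ell$, and $\chi$ for the character modulo $\ell$ given by $\big(\frac D\cdot\big)$. These coincide exactly when $D=1$. Fix a character $\psi$ modulo $\ell$ and a function $f:\Z^4\to\C$ of period $\ell$ such that
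\begin{equation}\label{eq:type}
f(u\vx)=\psi(u)f(\vx)\qquad\text{for }\vx\in\Z^4,\ (u,\ell)=1.
\end{equation}

In this section $w$ is a weight supported in the half-space $q>0$. For $q\in\N$, $\vc\in\Z^2$ and $s\in\C$ define
\begin{align*}
T_q(\vc)&=\ell^{-2}\sum_{\vy\md{\ell q}}f\big(\vy,q,Q(\vy)/q\big)\,e_{\ell q}(\vc\cdot\vy),\\
I(s,\vc)&=\int_0^\infty J(t,\vc)\,t^{s-1}dt,\qquad
J(t,\vc)=\int_{\R^2}w\big(t\vz,t,tQ(\vz)\big)\,e_\ell(-\vc\cdot\vz)\,d\vz .
\end{align*}
The sum is well defined, because shifting $\vy$ by an element of $\ell q\Z^2$ changes $Q(\vy)/q$ by a multiple of $\ell$. Only those $\vy$ with $q\mid Q(\vy)$ contribute to it.

\begin{lem}\label{lem:I}
The function $I(s,\vc)$ is entire in $s$, and $I(2,\vnil)=\sigma_\infty(G,w)$. For every $K>0$ we have
\[
I(s,\vc)\ll_K(1+|s|+|\vc|)^{-K}\qquad(1\le\re s\le4).
\]
\end{lem}

\begin{proof}
As a function of $(\vz,\log t)\in\R^3$, the expression $w(t\vz,t,tQ(\vz))$ is smooth and compactly supported. Its Fourier--Laplace transform $I(s,\vc)$ is therefore entire, and integration by parts gives the bound. Integrating first over $r$ in the definition of $\sigma_\infty$, we find that
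\[
\sigma_\infty(G,w)=\int_0^\infty\!\!\int_{\R^2}w\big(\vy,t,Q(\vy)/t\big)\,\frac{d\vy\,dt}{t}.
\]
The substitution $\vy=t\vz$ turns this into $I(2,\vnil)$.
\end{proof}

\begin{lem}\label{lem:integral}
Put $Z(s,\vc)=\sum_{q\ge1}T_q(\vc)q^{-s}$. Then for $P>0$,
\[
N_{G,w}(P;f)=\frac1{2\pi i}\int_{\re s=4}\ \sum_{\vc\in\Z^2}Z(s,\vc)I(s,\vc)\,P^s\,ds.
\]
\end{lem}

\begin{proof}
Solving for $r$ gives
\[
N_{G,w}(P;f)=\sum_{q\ge1}\sum_{\vy\in\Z^2}f\Big(\vy,q,\frac{Q(\vy)}q\Big)\,w\Big(\frac\vy P,\frac qP,\frac{Q(\vy)}{qP}\Big).
\]
By Poisson summation in residue classes modulo $\ell q$, the inner sum is
\[
\sum_{\vc\in\Z^2}\frac{T_q(\vc)}{q^2}\int_{\R^2}w\Big(\frac\vy P,\frac qP,\frac{Q(\vy)}{qP}\Big)e_{\ell q}(-\vc\cdot\vy)\,d\vy
=\sum_{\vc\in\Z^2}T_q(\vc)J(q/P,\vc),
\]
where we have put $\vy=q\vz$. Now insert $J(t,\vc)=\frac1{2\pi i}\int_{\re s=4}I(s,\vc)t^{-s}ds$. Lemma \ref{lem:I} and the trivial bound $T_q(\vc)\ll q^2$ allow us to interchange the sums and the integral.
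\end{proof}

\section{The sum $T_q(\vc)$}\label{sec:sum}

We use two standard facts about Gauss sums:
\begin{gather}
\Big|\sum_{y\md q}e_q(ay^2)\Big|^2\le q\,(2a,q),\label{eq:gauss1}\\
\sum_{\vy\md n}e_n(a_1y_1^2+a_2y_2^2)=\Big(\frac{-a_1a_2}n\Big)n\qquad\text{if }(2a_1a_2,n)=1.\label{eq:gauss2}
\end{gather}
Let $\rho(q)$ be the number of solutions of $Q(\vy)\equiv0\md q$. From \eqref{eq:gauss1} we obtain, uniformly in $\vc$,
\begin{equation}\label{eq:rho}
T_q(\vc)\ll\rho(q)=\frac1q\sum_{a=1}^q\sum_{\vy\md q}e_q(aQ(\vy))\ll\sum_{a=1}^q(a,q)\ll q^{1+\eps}.
\end{equation}
Since $\sum_{v\mid\ell^\infty}v^{-\delta}$ converges for every $\delta>0$, the series
\[
B(s,\vc)=\sum_{v\mid\ell^\infty}T_v(\vc)v^{-s}
\]
is holomorphic for $\re s>1$. It is bounded for $\re s\ge1+\eps$, uniformly in $\vc$.

\subsection*{General frequencies}
The remaining part of $Z(s,\vc)$ can be written down exactly. Put $Q^*(\vc)=c_2^2-Dc_1^2$.

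\begin{lem}\label{lem:factor}
For $\re s>2$ and all $\vc\in\Z^2$ we have
\[
Z(s,\vc)=\frac{B(s,\vc)E(s,\vc)}{L(s,\psi\chi)},\qquad\text{where}\quad
E(s,\vc)=\sum_{d\mid\vc}\frac{\psi(d)}{d^{s-1}}\sum_{g\mid Q^*(\vc/d)}\frac{\psi\chi(g)}{g^{s-1}}.
\]
\end{lem}

\begin{proof}
Factor $q=uv$ with $(u,\ell)=1$ and $v\mid\ell^\infty$. In $T_q(\vc)$ put $\vy=u\vy'+\ell v\vy''$, where $\vy'$ runs modulo $\ell v$ and $\vy''$ modulo $u$. Then
\[
\frac{Q(\vy)}q=u\,\frac{Q(\vy')}v+\ell\,\vy''\cdot\nabla Q(\vy')+\ell^2v\,\frac{Q(\vy'')}u .
\]
This is an integer exactly when $v\mid Q(\vy')$ and $u\mid Q(\vy'')$, and in that case
\[
\big(\vy,q,Q(\vy)/q\big)\equiv u\cdot\big(\vy',v,Q(\vy')/v\big)\md\ell.
\]
Hence \eqref{eq:type} gives
\begin{equation}\label{eq:mult}
T_{uv}(\vc)=\psi(u)R_u(\vc)T_v(\vc),\qquad
R_u(\vc)=\sum_{\substack{\vy\md u\\u\mid Q(\vy)}}e_u(\vc\cdot\vy).
\end{equation}
Detect the condition $u\mid Q(\vy)$ with additive characters, written in lowest terms:
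\[
R_u(\vc)=\frac1u\sum_{dn=u}\ \starsum{b\md n}\ \sum_{\vy\md u}e_n(bQ(\vy))\,e_u(\vc\cdot\vy).
\]
Shifting $\vy$ by elements of $n\Z^2$ shows that the innermost sum vanishes unless $d\mid\vc$. If $d\mid\vc$, then completing the square and applying \eqref{eq:gauss2} shows that it equals
\[
d^2\sum_{\vy\md n}e_n\big(bQ(\vy)+(\vc/d)\cdot\vy\big)=d^2n\,\chi(n)\,e_n\big(\overline{4bD}\,Q^*(\vc/d)\big),
\]
the bar denoting an inverse modulo $n$. The sum over $b$ is now a Ramanujan sum, equal to $\sum g\mu(n/g)$ taken over the common divisors $g$ of $n$ and $Q^*(\vc/d)$. Therefore
\[
R_u(\vc)=\sum_{\substack{dgh=u\\d\mid\vc,\ g\mid Q^*(\vc/d)}}d\cdot g\chi(g)\cdot\mu(h)\chi(h).
\]
Insert this in \eqref{eq:mult}, multiply by $(uv)^{-s}$ and sum over $u$ and $v$.
\end{proof}

\subsection*{The zero frequency}
The value $B(2,\vnil)$ is a local density. For an integral form $F$ and a function $f$ of period $\ell$, define
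\[
\sigma_\ell(F,f)=\lim_n\ n\int_{\Z_\ell^4}f(\vx)\,\one_{n\mid F(\vx)}\,d\vx,
\]
where $n\mid\ell^\infty$ and $n\to0$ in $\Z_\ell$.

\begin{lem}\label{lem:density}
If $\psi=\chi_0$ then $\sigma_\ell(G,f)=\frac{\phi(\ell)}\ell B(2,\vnil)$.
\end{lem}

\begin{proof}
As in Lemma \ref{lem:I}, we integrate first over $r$. Let
\[
W_n(\vy,q)=n\int_{\Z_\ell}f(\vy,q,r)\,\one_{qr\equiv Q(\vy)\md n}\,dr.
\]
Almost every $q\in\Z_\ell$ is uniquely of the form $uv$ with $u\in\Z_\ell^\times$ and $v\mid\ell^\infty$. Put $g=(v,n)$. The congruence is soluble only if $g\mid Q(\vy)$, and then it confines $r$ to one class modulo $n/g$. It follows that $W_n(\vy,q)=vf(\vy,q,Q(\vy)/q)$ as soon as $\ell v\mid n$. It also follows that, for all $n$,
\[
W_n(\vy,q)\ll\sum_{g\mid\ell^\infty}g\,\one_{g\mid q}\,\one_{g\mid Q(\vy)}.
\]
The right side has integral $\sum_{g\mid\ell^\infty}\rho(g)g^{-2}$, which is finite by \eqref{eq:rho}. Since $dq=du/v$, dominated convergence gives
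\[
\sigma_\ell(G,f)=\sum_{v\mid\ell^\infty}\int_{\Z_\ell^\times}\int_{\Z_\ell^2}f\Big(\vy,uv,\frac{Q(\vy)}{uv}\Big)\,d\vy\,du .
\]
On replacing $\vy$ by $u\vy$ and using \eqref{eq:type}, the inner integral becomes $v^{-2}T_v(\vnil)$. Finally, $\Z_\ell^\times$ has measure $\phi(\ell)/\ell$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

We first finish the treatment of the model form.

\begin{prop}\label{prop:model}
Let $f$ have period $\ell$ and satisfy \eqref{eq:type}, and let $w$ be any weight. There are constants $\alpha,\beta$ such that
\[
N_{G,w}(P;f)=(\alpha\log P+\beta)P^2+O(P^{1+\eps})\qquad(P>0).
\]
Both vanish if $\psi\notin\{\chi_0,\chi\}$, and $\alpha$ vanishes if $D\ne1$. If $\psi=\chi_0$, then the leading coefficient, meaning $\alpha$ for $D=1$ and $\beta$ for $D\ne1$, is
\begin{equation}\label{eq:leading}
\frac{\sigma_\infty(G,w)\,\sigma_\ell(G,f)}{L(2,\chi)}\times
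\begin{cases}\phi(\ell)/\ell&\text{if }D=1,\\ L(1,\chi)&\text{if }D\ne1.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
The assertions are additive in $w$. They are also unaffected if we compose $f$ and $w$ with an element of $\mathrm{GL}_4(\Z)$ preserving $G$. Such elements include $\vx\mapsto-\vx$, the interchange of $q$ and $r$, and the maps
\[
(\vy,q,r)\mapsto\big(\vy+q\vh,\ q,\ r+\vh\cdot\nabla Q(\vy)+qQ(\vh)\big)\qquad(\vh\in\Z^2).
\]
A non-zero real point with $q=r=0$ is sent to one with $r\ne0$ by a suitable map of the last kind, and the first two maps move any point with $(q,r)\ne(0,0)$ into the half-space $q>0$. By a finite partition of unity we may therefore assume that $w$ is supported in that half-space.

Lemma \ref{lem:factor} leaves three possibilities.
\begin{enumerate}
\item[(a)] If $Q^*(\vc)\ne0$, then $E(s,\vc)$ is a sum of $O(|\vc|^3)$ terms, each of modulus at most $1$ for $\re s\ge1$.
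\item[(b)] If $Q^*(\vc)=0$ and $\vc\ne\vnil$, then $D=1$ and $E(s,\vc)=L(s-1,\psi)\sum_{d\mid\vc}\psi(d)d^{1-s}$.
\item[(c)] If $\vc=\vnil$, then $E(s,\vnil)=L(s-1,\psi)L(s-1,\psi\chi)$.
\end{enumerate}
For a character $\theta$ modulo $\ell$, partial summation shows that $(s-1)L(s,\theta)$ is holomorphic and $O(1+|s|^2)$ for $\re s\ge\eps$. Its value at $s=1$ is $\phi(\ell)/\ell$ if $\theta=\chi_0$, and $0$ otherwise. Also, $B(s,\vc)$ and $1/L(s,\psi\chi)$ are bounded for $\re s\ge1+\eps$. In that region $(s-2)^2Z(s,\vc)$ is thus holomorphic and $O((1+|s|+|\vc|)^5)$. By Lemma \ref{lem:I}, the function
\[
H(s)=\sum_{\vc\in\Z^2}Z(s,\vc)I(s,\vc)
\]
is holomorphic in the strip $1+\eps\le\re s\le4$, apart from a principal part $\alpha(s-2)^{-2}+\beta(s-2)^{-1}$ at $s=2$, and it decays rapidly as $|s|\to\infty$. Moving the line in Lemma \ref{lem:integral} to $\re s=1+\eps$ gives the asymptotic formula.

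If $\psi\notin\{\chi_0,\chi\}$, none of (a)--(c) has a pole. If $D=1$ and $\psi=\chi_0$, a double pole occurs only in (c), so that
\[
\alpha=\Big(\frac{\phi(\ell)}\ell\Big)^2\,\frac{B(2,\vnil)I(2,\vnil)}{L(2,\chi)}.
\]
If $D\ne1$ and $\psi\in\{\chi_0,\chi\}$, the only pole is the simple pole of $L(s-1,\chi_0)L(s-1,\chi)$ in (c). Then $\alpha=0$ and
\begin{equation}\label{eq:beta}
\beta=\frac{\phi(\ell)}\ell\,L(1,\chi)\,\frac{B(2,\vnil)I(2,\vnil)}{L(2,\psi\chi)}.
\end{equation}
Lemmas \ref{lem:I} and \ref{lem:density} now give \eqref{eq:leading}.
\end{proof}

To compare \eqref{eq:leading} with the singular series, recall that orthogonality gives
\[
\sigma_p(m,\vk)=\sum_{j\ge0}p^{-4j}\starsum{a\md{p^j}}\ \sum_{\vx\md{p^j}}e_{p^j}\big(aF(m\vx+\vk)\big).
\]
Squaring out shows that the sum over $\vx$ is $O(p^{2j})$, so the series converges. If $p\nmid2m\det(2M)$, we may diagonalise $F$ modulo $p^j$, and by \eqref{eq:gauss2} the sum over $\vx$ is $\chi_\Delta(p)^jp^{2j}$. For these primes we obtain
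\[
\big(1-\chi_\Delta(p)p^{-1}\big)\sigma_p(m,\vk)=1-\chi_\Delta(p)p^{-2}.
\]
Write $\one_\vk$ for the indicator function of $\vk+m\Z^4$. If $\ell$ is divisible by $m$ and by every prime factor of $2\det(2M)$, then $\sigma_\ell(F,\one_\vk)=m^{-4}\prod_{p\mid\ell}\sigma_p(m,\vk)$, and so
\begin{equation}\label{eq:series}
m^{-4}\sigma^*(F,m,\vk)=\sigma_\ell(F,\one_\vk)\prod_{p\mid\ell}\Big(1-\frac{\chi_\Delta(p)}p\Big)\prod_{p\nmid\ell}\Big(1-\frac{\chi_\Delta(p)}{p^2}\Big).
\end{equation}
We also have
\begin{equation}\label{eq:scale}
\sigma_p(m,d\vk)=\sigma_p(m,\vk)\qquad\text{for }(d,m)=1.
\end{equation}
For $p\mid m$ this follows by substituting $d\vx$ for $\vx$, and for $p\nmid m$ the density does not depend on $\vk$.

\begin{proof}[Proof of Theorems \ref{thm:square} and \ref{thm:nonsquare}]
Suppose first that $F$ has no non-trivial rational zero, so that $N_{F,w}(P;m,\vk)=0$. The Hasse--Minkowski theorem \cite[Chapter IV, Theorem 8]{Ser} says that $F$ then has no non-trivial zero over some completion of $\Q$. If this is $\R$, then $\sigma_\infty(F,w)=0$. If it is $\Q_p$, then $|F(\vx)|_p\gg|\vx|_p^2$ by compactness. The $\vx\in\Z_p^4$ with $p^\nu\mid F(m\vx+\vk)$ then have measure $O(p^{-2\nu})$, whence $\sigma_p(m,\vk)=0$. Either way, the theorems hold with $\sigma_1=\tau=0$.

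Now suppose that $F$ has a non-trivial rational zero. Then it splits off a hyperbolic plane over $\Q$, and so is rationally equivalent to a multiple of $G$ for some squarefree $D$. After clearing denominators we have
\[
G(A\vx)=\lambda F(\vx)
\]
for a non-singular integer matrix $A$ and an integer $\lambda\ne0$. Take $\ell=|4D\lambda m\det A|$. Comparing determinants gives $4D(\det A)^2=\lambda^4\det(2M)$. Hence $D=1$ exactly when $\det M$ is a square, $\chi$ is induced by $\chi_\Delta$, and \eqref{eq:series} applies.

Decompose the congruence condition as
\begin{equation}\label{eq:decomp}
\one_\vk=\sum_{\psi\md m}f_\psi,\qquad f_\psi=\frac1{\phi(m)}\starsum{a\md m}\psi(a)\one_{a\vk}.
\end{equation}
Then $f_\psi(u\vx)=\psi(u)f_\psi(\vx)$ for $\vx\in\Z^4$ and $(u,m)=1$. Put $f'_\psi=f_\psi\circ A^{-1}$ and $w'=w\circ A^{-1}$. The function $f'_\psi$ is supported on $A\Z^4\subseteq\Z^4$ and has period $\ell$. It satisfies \eqref{eq:type} for the character modulo $\ell$ induced by $\psi$, because integers coprime to $\ell$ act invertibly on $\Z^4/A\Z^4$. So Proposition \ref{prop:model} applies to each term of
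\[
N_{F,w}(P;m,\vk)=\sum_{\psi\md m}N_{F,w}(P;f_\psi)=\sum_{\psi\md m}N_{G,w'}(P;f'_\psi).
\]

Let $\psi$ be principal. A change of variables gives
\[
\sigma_\infty(G,w')=\Big|\frac{\det A}\lambda\Big|\,\sigma_\infty(F,w),\qquad
\sigma_\ell(G,f'_\psi)=\Big|\frac\lambda{\det A}\Big|\,\sigma_\ell(F,f_\psi),
\]
and $\sigma_\ell(F,f_\psi)=\sigma_\ell(F,\one_\vk)$ by \eqref{eq:scale}. By \eqref{eq:series}, the coefficient \eqref{eq:leading} therefore equals $\sigma_\infty(F,w)\sigma^*(F,m,\vk)m^{-4}$ if $D=1$, and $L(1,\chi_\Delta)$ times this expression if $D\ne1$.

A non-principal $\psi$ contributes $O(P^{1+\eps})$ unless it is induced by $\chi_\Delta$. If $D=1$ there is no such character, and Theorem \ref{thm:square} follows. If $D\ne1$ and $\Delta\nmid m$ there is again none, and Theorem \ref{thm:nonsquare} holds with $\tau=0$. If $D\ne1$ and $\Delta\mid m$ there is exactly one, and the asymptotic formula holds with
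\[
\tau(F,w,m,\vk)=m^4\lim_{P\to\infty}P^{-2}N_{F,w}(P;f_\psi).
\]
By \eqref{eq:decomp}, replacing $\vk$ by $d\vk$ multiplies $f_\psi$, and with it $\tau$, by $\overline{\psi(d)}=\chi_\Delta(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Combine Theorem \ref{thm:nonsquare} with \eqref{eq:scale}. For the mean value, note that either $\tau$ vanishes, or $\Delta\mid m$ and $\chi_\Delta$ sums to zero over $(\Z/m\Z)^\times$.
\end{proof}

\section{Examples}\label{sec:ex}

Formula \eqref{eq:beta} gives the bias as readily as the expected term. We illustrate this in a case where $B(2,\vnil)$ has a single term.

\begin{prop}\label{prop:ex}
Let $D\ne1$ be squarefree and $4D\mid m$, and take $\chi_0,\chi$ to the modulus $m$. Suppose that $G(\vk)\equiv0\md m$, that $(k_3,m)=1$, and that the weight $w$ is supported in $x_3>0$. Then
\[
N_{G,w}(P;m,\vk)=\frac{\sigma_\infty(G,w)L(1,\chi)}{m^3}\Big(\frac1{L(2,\chi)}+\frac{\chi(k_3)}{L(2,\chi_0)}\Big)P^2+O(P^{1+\eps}).
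\]
\end{prop}

\begin{proof}
Take $\ell=m$ and $f=f_\psi$ as in \eqref{eq:decomp}. On the support of $f$ the third coordinate is coprime to $m$, so $B(2,\vnil)=T_1(\vnil)$. The congruence $(\vy,1,Q(\vy))\equiv a\vk\md m$ has exactly one solution $(a,\vy)$, and it has $ak_3\equiv1\md m$. Thus $T_1(\vnil)=\overline{\psi(k_3)}/(m^2\phi(m))$. Now add the values of \eqref{eq:beta} for $\psi=\chi_0$ and $\psi=\chi$.
\end{proof}

\begin{ex}
The equation $x_1^2+x_2^2=x_3x_4$ from the introduction has $D=-1$. With $m=4$ and $\vk=(0,3,3,3)$ we have $\chi(k_3)=-1$. The expected constant is thus multiplied by $1-L(2,\chi)/L(2,\chi_0)$. This agrees with \cite[Proposition 5.1 and Example 2]{Lin}, where the factor is deduced from the absence of primitive solutions.
\end{ex}

\begin{ex}
In the setting of Proposition \ref{prop:ex}, the weighted number of primitive solutions is $\sum_{(d,m)=1}\mu(d)N_{G,w}(P/d;m,\overline d\vk)$, where $d\overline d\equiv1\md m$. The proposition holds for all $P>0$, so this equals
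\[
\big(1+\chi(k_3)\big)\frac{\sigma_\infty(G,w)L(1,\chi)}{m^3L(2,\chi)L(2,\chi_0)}\,P^2+O(P^{1+\eps}).
\]
The factor $1+\chi(k_3)\in\{0,2\}$ is an instance of the density function of Huang, Schindler and Shute \cite{HSS}.
\end{ex}

\end{document}
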